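\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\Pj}{{\cal P}}
\newcommand{\bD}{\bar\Delta}
\newcommand{\bQ}{\bar Q}
\newcommand{\Ord}{{\cal O}}
\newcommand{\pa}{{\parallel}}
\newcommand{\pe}{{\perp}}

\title{Generalized Callan-Gross relations of the pion:\\
exact form, optimal bound and breaking in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized Callan-Gross relations found in a quark model of the pion are examined without reference to a model. They are shown to be the large-$Q^2$ limit of exact relations, which hold if and only if the longitudinal cross section vanishes. An optimal bound on their violation is derived from unitarity. In QCD, the integrated violation in the valence channel is the momentum fraction not carried by the valence quarks, with no correction of order $\alpha_s$. A lower bound on $\sigma_L/\sigma_T$ follows in the parton model. The real part of the amplitude is also treated.
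\end{abstract}

\section{INTRODUCTION}

Relations between structure functions test the nature of the constituents of a hadron. The best known one, due to Callan and Gross~\cite{CG}, concerns forward scattering. Off the forward direction, the $\gamma^*\pi\to\gamma^*\pi$ amplitude has five structure functions. Bissey, Cudell, Cugnon, Lansberg and Stassart~\cite{B1,B2} computed their imaginary parts in a model with a $\gamma_5$ pion-quark vertex and a cut-off, and found
\begin{equation}
F_2=2xF_1,\qquad F_3=\frac{2x\xi}{\xi^2-1}F_1,\qquad F_4=\frac{2x}{\xi^2-1}F_1,\qquad F_5=0,
\label{GCG}
\end{equation}
up to $\Ord(1/Q^2)$. As a separate result, their quarks carry a momentum fraction $2\langle x\rangle\approx0.6$. They left two questions open: whether Eqs.~(\ref{GCG}) hold outside the model, and what becomes of them for the full amplitude.

In QCD, the first and last relations hold at order $\alpha_s^0$. The functions $F_3$ and $F_4$ are of twist three, and are sums of a Wandzura-Wilczek (WW) term and of a quark-gluon term~\cite{BMKS,KPST}. The model differs numerically from the WW term~\cite{B2}, but this does not decide the matter, since the quark-gluon term is unknown. Later work has provided the kinematic power corrections~\cite{BJM1,BJM2,MPSW} and a sum rule for the quark spin-orbit correlation~\cite{Lorce,LS}. Positivity bounds have been developed for the twist-two distributions~\cite{Pob}. To our knowledge, none of these works settles the status of Eqs.~(\ref{GCG}).

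Here we answer both questions. We give the exact form of the relations at any $Q^2$ and $t$, with a necessary and sufficient condition for its validity. When this condition fails, we obtain an optimal bound on the twist-three functions. We then show that QCD violates the relation for $F_4$ by an amount $1-2\langle x\rangle$, through order $\alpha_s$, so that the two findings of Ref.~\cite{B1} are not independent.

Several ideas are borrowed. The Schwarz inequality was applied to non-forward absorptive parts in Refs.~\cite{DKR,Pob}. For polarized forward scattering, it bounds a twist-three function by a longitudinal one~\cite{DdR}, and it was read as a lower bound on a twist-four gluon distribution in Ref.~\cite{ST}. Our treatment of the radiative correction is modelled on Refs.~\cite{Crew,BJM1}.

\section{TENSORIAL AND HELICITY STRUCTURE OF THE AMPLITUDE}

We keep the kinematics of Ref.~\cite{B1}. The pions have momenta $p_{1,2}=p\mp\Delta/2$ and the photons $q_{1,2}=q\pm\Delta/2$. We set
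\begin{equation}
t=\Delta^2,\quad Q^2=-q^2,\quad \lambda=p\cdot q,\quad x=\frac{Q^2}{2\lambda},\quad \xi=\frac{\Delta\cdot q}{2\lambda},\quad \bD=\Delta-2\xi p,
\end{equation}
as well as $s=(p+q)^2$, $Q_i^2=-q_i^2$ and $\bQ^2=-q_1\cdot q_2=Q^2+t/4$. Both photons are spacelike, which at large $Q^2$ means $|\xi|<x$. Let $T_{\mu\nu}$ be the amplitude, with the index $\mu$ on the incoming photon, and $W_{\mu\nu}$ its absorptive part divided by $\pi$. With $\Pj_{\mu\nu}=g_{\mu\nu}+q_{2\mu}q_{1\nu}/\bQ^2$, one has~\cite{BMKS,B1}
\begin{equation}
W_{\mu\nu}=\Pj_{\mu\sigma}\Big[-g^{\sigma\tau}F_1+p^\sigma p^\tau\frac{F_2}{\lambda}
+p^\sigma\bD^\tau\frac{F_3+F_4}{2\lambda}+\bD^\sigma p^\tau\frac{F_3-F_4}{2\lambda}
+\bD^\sigma\bD^\tau F_5\Big]\Pj_{\tau\nu}.
\label{W}
\end{equation}
The function $F_3$ is odd in $\xi$ and the others are even.

We shall need the contractions with the pion momenta. One has $p_1^\mu\Pj_{\mu\sigma}=(p_1+\kappa_-q_1)_\sigma$ and $\Pj_{\tau\nu}p_2^\nu=(p_2+\kappa_+q_2)_\tau$, with $\kappa_\pm=[\lambda(1\pm\xi)+t/4]/\bQ^2$. The scalar products of these two vectors with $p$ and with $\bD$ are
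\begin{equation}
r_\pm=p^2+\kappa_\pm\lambda,\qquad d_\pm=-2\xi p^2\pm\tfrac12 t\,(1-\kappa_\pm).
\end{equation}
Since $p_{1,2}=(1\mp\xi)p\mp\bD/2$ and $q_1^\tau\Pj_{\tau\nu}=\Pj_{\mu\sigma}q_2^\sigma=0$, we get
\begin{equation}
p_1^\mu W_{\mu\nu}=(A_-p+B_-\bD)^\tau\Pj_{\tau\nu},\qquad
W_{\mu\nu}p_2^\nu=\Pj_{\mu\sigma}(A_+p+B_+\bD)^\sigma,
\label{contr}
\end{equation}
where
\begin{equation}
A_\pm=-(1\pm\xi)F_1+\frac{r_\pm}{\lambda}F_2+\frac{d_\pm}{2\lambda}(F_3\pm F_4),\qquad
B_\pm=\mp\frac{F_1}{2}+\frac{r_\pm}{2\lambda}(F_3\mp F_4)+d_\pm F_5 .
\label{AB}
\end{equation}

In the centre-of-mass frame, the incoming photon has momentum $k_1$ along $z$. The outgoing one has momentum $k_2$ in a direction rotated by $\theta$ about the $y$ axis. The polarizations are longitudinal ($L$), transverse in the scattering plane ($\pa$), or normal to it ($\pe$). We write $W_{ab}$ for the transition $b\to a$. Clearly $W_{\pe\pe}=F_1$. The incoming longitudinal vector is $Q_1(p_1+q_1\,p_1\cdot q_1/Q_1^2)/(k_1\sqrt s)$, and similarly for the outgoing one. The left-hand sides of Eqs.~(\ref{contr}) are therefore the longitudinal amplitudes, up to a factor. The outgoing vector $\epsilon_\pa$ satisfies $\epsilon_\pa\cdot\Delta=\epsilon_\pa\cdot q_1=-2\epsilon_\pa\cdot p=k_1\sin\theta$, which gives
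\begin{equation}
W_{\pa L}=\frac{Q_1\sin\theta}{\sqrt s}\,Z,\qquad
Z=\Big(\frac{\lambda}{\bQ^2}-\frac12\Big)A_-+\Big(1+\xi-\frac{t}{2\bQ^2}\Big)B_- .
\label{Z}
\end{equation}
The same type of contraction gives, at $\xi=0$ and large $Q^2$,
\begin{equation}
W_{\pa\pa}=F_1-tF_5+\Ord(t/Q^2).
\label{Wpp}
\end{equation}

\section{THE FRAMEWORK}

We use two tools. The first is the positivity of $W_{\mu\nu}$, which is a sum over intermediate states. Let $|a,i\rangle$ be the state of mass $\sqrt s$, at rest, produced from a pion by a photon of virtuality $Q_i^2$ and polarization $a$ moving along $z$. If $\vec J$ is the angular momentum,
\begin{equation}
W_{ab}(\theta)=\langle a,2|\,e^{i\theta J_y}\,|b,1\rangle .
\label{gram}
\end{equation}
The state $|L\rangle$ has $J_z=0$, and $|\pm\rangle=(|\pa\rangle\pm i|\pe\rangle)/\sqrt2$ have $J_z=\pm1$. Under the reflection $y\to-y$, $|L\rangle$ and $|\pa\rangle$ have the same parity, and $|\pe\rangle$ the opposite one. The norms are forward structure functions:
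\begin{equation}
\langle\pa|\pa\rangle=\langle\pe|\pe\rangle=F_1,\qquad \langle L|L\rangle=RF_1,\qquad R=\sigma_L/\sigma_T .
\label{norms}
\end{equation}

The second tool is the operator product expansion for massless quarks, which we need only at $\xi=0$. Besides the electromagnetic current, we consider $j^\mu=\bar d\gamma^\mu u$ and its adjoint, on a $\pi^+$. The sum and the difference of their structure functions are denoted by $F_i^{(+)}$ and $F_i^{(-)}$. At lowest order $F_1^{(-)}=u-\bar u+\bar d-d$ is the valence distribution. Everything said about $F_i^{(+)}$ also applies to the electromagnetic functions.

Expand $T_{\mu\nu}$ on $g_{\mu\nu}$ and on the products of $p$, $q$ and $\Delta$. Call $T_1$ the coefficient of $-g_{\mu\nu}$, and $U$ that of $E_{\mu\nu}/2\lambda$, where $E_{\mu\nu}=p_\mu\Delta_\nu-\Delta_\mu p_\nu$. By Eq.~(\ref{W}), their absorptive parts are $F_1$ and $F_4+F_2/2x$, up to $\Ord(t/Q^2)$. Under crossing, $U$ behaves like $T_1$. With $\omega=1/x$, the dispersion relations give, up to constants,
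\begin{equation}
T_1=\sum_{n\ge1}\omega^n\int_0^1\!dx\,x^{n-1}F_1^{(\pm)},\qquad
U=\sum_{n\ge1}\omega^n\int_0^1\!dx\,x^{n-1}\Big(F_4+\frac{F_2}{2x}\Big)^{(\pm)},
\label{disp}
\end{equation}
with the upper sign for even $n$. We assume here that the odd parts grow more slowly than $\omega$, and the even parts more slowly than $\omega^2$. This is the usual Regge behaviour, and the first condition is the no-subtraction hypothesis behind the Adler and Fubini-Dashen-Gell-Mann sum rules~\cite{Adler}.

The lowest-order moments are contained in Refs.~\cite{BMKS,KPST}. We rederive them to fix the signs. One has~\cite{BB}
\begin{equation}
T^{\mu\nu}=-\Big\langle\bar\psi\,\gamma^\nu\frac{\slashed q+\slashed K}{(q+K)^2}\gamma^\mu\psi\Big\rangle+\mbox{crossed term}+\dots,\qquad K=\tfrac i2\overleftrightarrow D .
\label{hand}
\end{equation}
Products of $K$ are symmetrized, and the dots are operators containing the gluon field strength. Let $\gamma^{\nu\alpha\mu}$ be the antisymmetrized product of three Dirac matrices. To lowest order in $\Delta$, and up to terms that give power corrections, Lorentz invariance and parity imply for any vector $z$
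\begin{align}
\langle\bar\psi\gamma^\mu(z\cdot K)^{n-1}\psi\rangle&=v_n\,p^\mu(p\cdot z)^{n-1},\\
\langle\bar\psi\gamma^{\nu\alpha\mu}(z\cdot K)^{n}\psi\rangle&=c_n(p\cdot z)^{n-1}\big(z^\alpha E^{\mu\nu}+z^\mu E^{\nu\alpha}+z^\nu E^{\alpha\mu}\big).
\label{cn}
\end{align}
The divergence of Eq.~(\ref{cn}) in $z^\alpha$ shows that
\begin{equation}
\langle\bar\psi\gamma^{\nu\alpha\mu}K_\alpha(z\cdot K)^{n-1}\psi\rangle=\frac{n+1}{n}\,c_n(p\cdot z)^{n-1}E^{\mu\nu},
\label{div}
\end{equation}
apart from terms proportional to $z^\mu$ or $z^\nu$. Now $\gamma^{\nu\alpha\mu}=\frac14\{\gamma^\alpha,[\gamma^\mu,\gamma^\nu]\}$, and the Dirac equation replaces $\slashed K$ by $\slashed\Delta/2$ next to $\psi$ and by $-\slashed\Delta/2$ next to $\bar\psi$. Hence
\begin{equation}
\bar\psi\gamma^{\nu\alpha\mu}K_\alpha(z\cdot K)^{n-1}\psi=\tfrac12\,\bar\psi(\gamma^\mu\Delta^\nu-\gamma^\nu\Delta^\mu)(z\cdot K)^{n-1}\psi+\dots,
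\label{eom}
\end{equation}
so that $c_n=nv_n/[2(n+1)]+\dots$. For $n=1$ there are no dots, and this is the spin-orbit identity of Refs.~\cite{Lorce,LS}.

Expanding Eq.~(\ref{hand}) in $K$, the coefficient of $\omega^n$ is $v_n/2$ in $T_1$. In $U$ it is $c_n[-2+(n+1)/n]$, where the two terms come from $\slashed q$ and from $\slashed K$. With $F_2=2xF_1$, Eq.~(\ref{disp}) then gives at $t=0$
\begin{equation}
\int_0^1\!dx\,x^{n-1}\Big(F_4+\frac{2n}{n+1}F_1\Big)^{(\pm)}={\cal G}_n .
\label{mom}
\end{equation}
Here ${\cal G}_n$ is the matrix element of twist-three quark-gluon operators of dimension $n+3$. Such operators start at dimension five, so ${\cal G}_1=0$. The only one in ${\cal G}_2$ is $g\bar\psi\tilde G^{\alpha(\mu}\gamma^{\nu)}\psi$, known from the third moment of the spin structure function $g_2$.

\section{RESULTS}

The first two results are exact and use only the first tool. The next three concern QCD, and the last one concerns the real part.

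\subsection{Finite $Q^2$: exact Callan-Gross relations}

By Eq.~(\ref{contr}), the longitudinal amplitudes vanish if and only if $A_\pm=B_\pm=0$. The conditions $B_\pm=0$ and $A_-=0$ read
\begin{equation}
F_3\mp F_4=\frac{\lambda}{r_\pm}\big(\pm F_1-2d_\pm F_5\big),\qquad
F_2=\frac{\lambda}{r_-}(1-\xi)F_1-\frac{d_-}{2r_-}(F_3-F_4).
\label{exact}
\end{equation}
The condition $A_+=0$ follows from them, because $(1-\xi)r_+-(1+\xi)r_-=(d_++d_-)/2$. At large $Q^2$, $\lambda/r_\pm=2x/(1\pm\xi)+\Ord(1/Q^2)$ and $d_\pm$ stays finite. If $F_5=\Ord(1/Q^2)$, Eqs.~(\ref{exact}) thus reduce to Eqs.~(\ref{GCG}).

\emph{Equations (\ref{exact}) hold for all angles and spacelike virtualities if and only if the forward cross section $\sigma_L$ vanishes.} Indeed, $\sigma_L=0$ means $|L\rangle=0$ by Eq.~(\ref{norms}), and then every longitudinal amplitude (\ref{gram}) vanishes. The converse is the case $\Delta=0$.

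This explains the finding of Refs.~\cite{B1,B2}. For a neutral pion with a $\gamma_5$ vertex, the amplitude for $\gamma^*\pi\to q(l_1)\bar q(l_2)$ can be simplified with the Dirac equation. For any quark mass it is proportional to
\begin{equation}
\bar u(l_1)\Big[\frac{\gamma^\mu\slashed p_1}{m_\pi^2-2p_1\cdot l_2}-\frac{\slashed p_1\gamma^\mu}{m_\pi^2-2p_1\cdot l_1}\Big]\gamma_5\,v(l_2).
\end{equation}
Contracting either term with $p_{1\mu}$ gives a factor $\slashed p_1\slashed p_1=m_\pi^2$, and the same holds on the outgoing side. The four cut diagrams of the model are products of such terms, which the cut-off multiplies by a scalar weight. In the chiral limit used in Ref.~\cite{B1}, the model therefore satisfies Eqs.~(\ref{exact}) identically, whatever $Q^2$, $t$, the quark mass and the cut-off.

\subsection{An optimal bound on the violation}

Let $\Pi_0$ be the projector on $J_z=0$. Since $\Pi_0|L\rangle=|L\rangle$, Eq.~(\ref{gram}) and the Schwarz inequality give
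\begin{equation}
|W_{\pa L}(\theta)|^2\le[RF_1]_1\,\big\|\Pi_0e^{-i\theta J_y}|\pa,2\rangle\big\|^2,
\label{schw}
\end{equation}
where $[\dots]_i$ is evaluated for elastic forward scattering at $s$ and $Q_i^2$. At small $\theta$, the norm is $\theta^2\|\Pi_0J_y|\pa\rangle\|^2$. We now express it through measurable slopes. Put
\begin{equation}
N=\big\|J_-|+\rangle\big\|^2=\big\|J_+|-\rangle\big\|^2,\qquad C={\rm Re}\,\langle-|J_-J_-|+\rangle ,
\end{equation}
the two norms being equal by reflection. From $[J_+,J_-]=2J_z$, one has $\|J_\pm|\pm\rangle\|^2=N-2F_1$. Writing $2iJ_y=J_+-J_-$ and separating the components with $J_z=0$ and $J_z=\pm2$, we find
\begin{equation}
\big\|\Pi_0J_y|\pa\rangle\big\|^2=\frac{N-C}{4},\quad
\big\|J_y|\pa\rangle\big\|^2=\frac{2N-2F_1-C}{4},\quad
\big\|J_y|\pe\rangle\big\|^2=\frac{2N-2F_1+C}{4}.
\end{equation}
In elastic scattering $t\simeq-k^2\theta^2$, so Eq.~(\ref{gram}) gives $\|J_y|a\rangle\|^2=2k^2\dot W_{aa}$ for $a=\pa,\pe$. The dot is the derivative at $t=0$, for fixed $s$ and virtuality. Eliminating $N$ and $C$, and using Eq.~(\ref{Z}), we obtain
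\begin{equation}
\frac{Q_1^2}{s}\,|Z|^2_{\theta=0}\le\frac14\,[RF_1]_1\,\Big[F_1+2k^2\big(3\dot W_{\pa\pa}-\dot W_{\pe\pe}\big)\Big]_2 .
\label{main}
\end{equation}
This holds for any two spacelike virtualities. It is optimal in the following sense. The vector $\Pi_0J_y|\pa,2\rangle$ has $J_z=0$ and the reflection parity of $|\pa\rangle$. A multiple of it is thus an admissible $|L,1\rangle$, and gives equality. No better bound follows from positivity, rotational invariance and parity.

At $\xi=t=0$, put $\gamma^2=4x^2m_\pi^2/Q^2$. Then $sk^2=Q^2r_-=(1+\gamma^2)\lambda^2$ and $A_-=W_{LL}=RF_1$, so that Eq.~(\ref{main}) becomes
\begin{equation}
\Big|(1+\gamma^2)F_4+2\big[x+(1-x)R\big]F_1\Big|^2\le2(1+\gamma^2)\,Q^2RF_1\Big(3\dot W_{\pa\pa}-\dot W_{\pe\pe}+\frac{F_1}{2k^2}\Big).
\label{main0}
\end{equation}

In the parton model, that is at order $\alpha_s^0$ with all quark-gluon correlations kept, $R$, $A_\pm$ and $F_5$ are $\Ord(1/Q^2)$. By Eq.~(\ref{Wpp}), both slopes then equal $b^2F_1/4$, where $b^2(x)$ is the mean square impact parameter of the quarks~\cite{Burk}. Using $sk_2^2\simeq\lambda^2(1+\xi)^2$ and $Z\simeq(1+\xi)B_-$, Eq.~(\ref{main}) gives, at the smallest $|t|$,
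\begin{equation}
\big|(1-\xi)(F_3+F_4)+2xF_1\big|^2\le\frac{Q^4}{Q_1^2}\,R(x_1)\,b^2(x_2)\,F_1(x_1)F_1(x_2),\qquad x_{1,2}=\frac{x\mp\xi}{1\mp\xi},
\end{equation}
with forward functions on the right. Reversing $\xi$ bounds $F_3-F_4$. The left-hand sides of these two bounds vanish exactly when the relations (\ref{GCG}) for $F_3$ and $F_4$ hold. At $\xi=0$,
\begin{equation}
\big|F_4+2xF_1\big|\le Q\sqrt{R\,b^2}\;F_1 .
\label{pm}
\end{equation}
The Callan-Gross relation $R=\Ord(1/Q^2)$ thus allows a violation of order one, whose size is controlled by the twist-four coefficient $Q^2R$.

The constant in Eq.~(\ref{pm}) can be checked on free quarks without spin-orbit correlation. For them $F_4=-2F_1$ (Eq.~(25) of Ref.~\cite{B2} with $\tilde H^3=0$) and $Q^2R=4\langle k_\perp^2\rangle$~\cite{EFP}. The bound becomes $\langle k_\perp^2\rangle\,b^2\ge(1-x)^2$. This is Heisenberg's inequality in the plane, since $b/(1-x)$ is the distance from the quark to the spectators.

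\subsection{The momentum sum rule}

For $n=1$, Eq.~(\ref{mom}) contains no quark-gluon term. We now show that it has no one-loop correction either:
\begin{equation}
\int_0^1\!dx\,(F_1+F_4)^{(-)}=\Ord(\alpha_s^2)
\label{SR}
\end{equation}
at $\xi=0$, for any fixed $t$ and up to power corrections.

Consider the part of $T^{\mu\nu}$ that is odd under crossing, through order $1/q^2$. Three operators can appear: the isovector current $V^\mu=\bar u\gamma^\mu u-\bar d\gamma^\mu d$, its total derivative, and the isovector $\bar\psi\gamma_\beta\gamma_5K_\rho\psi$. The symmetric part of the last one has no pion matrix element, by parity. Its antisymmetric part is a total derivative of $V$, by Eq.~(\ref{eom}). With $\langle V^\mu\rangle=vp^\mu$ and $v=4F_\pi(t)$, we thus have
\begin{equation}
T^{\mu\nu}_{\rm odd}=\frac{v}{q^2}\Big[C_1(q^\mu p^\nu+p^\mu q^\nu)+C_2\lambda g^{\mu\nu}+C_3\lambda\frac{q^\mu q^\nu}{q^2}+C_4E^{\mu\nu}+\dots\Big].
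\end{equation}
The omitted terms are linear in $\Delta$ and proportional to $q^\mu$ or $q^\nu$. The Ward identity $q_{1\mu}T^{\mu\nu}_{\rm odd}=-vp^\nu$ imposes $C_1=-1$ and $C_1+C_2+C_3=0$. It leaves $C_4$ free.

In a conformal theory, the coefficients of the total derivatives of a primary operator are universal linear functions of the coefficients of the operator itself~\cite{FGG}. Hence $C_4$ is a fixed linear function on the plane $C_1+C_2+C_3=0$, and two examples determine it. This is the known fact that the correlator of three currents is a combination of the free-fermion and free-scalar ones~\cite{OP}. For free fermions, Eq.~(\ref{hand}) gives
\begin{equation}
(C_1,C_2,C_3,C_4)=(-1,1,0,0).
\end{equation}
For free scalars, the handbag term is $-(2K+q-\Delta/2)^\mu(2K+q+\Delta/2)^\nu/(q+K)^2$ and the current is $2K^\mu$, which gives
\begin{equation}
(C_1,C_2,C_3,C_4)=(-1,0,1,-\tfrac12).
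\end{equation}
Therefore $C_4=(C_1+C_2)/2$. In massless QCD, the breaking of conformal symmetry is proportional to the $\beta$ function and first affects these coefficients at order $\alpha_s^2$~\cite{Crew,BKM}. So $C_4=(C_2-1)/2+\Ord(\alpha_s^2)$.

The terms linear in $\omega$ in Eq.~(\ref{disp}), and the exact sum rule of Ref.~\cite{Adler}, give
\begin{equation}
\int_0^1\!dx\,F_1^{(-)}=\frac{C_2v}{2},\qquad
\int_0^1\!dx\,\Big(F_4+\frac{F_2}{2x}\Big)^{(-)}=-C_4v,\qquad
\int_0^1\!dx\,\frac{F_2^{(-)}}{2x}=\frac v2 .
\end{equation}
The integral of $F_4^{(-)}$ is then $-C_2v/2+\Ord(\alpha_s^2)$, which proves Eq.~(\ref{SR}). The coefficient $C_2$ is that of the unpolarized Bjorken sum rule~\cite{BBDM}, so that explicitly
\begin{equation}
\int_0^1\!dx\,F_4^{(-)}=-2F_\pi(t)\Big[1-\frac{2\alpha_s}{3\pi}+\Ord(\alpha_s^2)\Big].
\end{equation}

Define $\langle x\rangle$ as in Ref.~\cite{B1}, with the valence function $F_1^{(-)}$ as the weight. Equation~(\ref{SR}) becomes
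\begin{equation}
\frac{\int_0^1dx\,(F_4+2xF_1)^{(-)}}{\int_0^1dx\,F_1^{(-)}}=-\big(1-2\langle x\rangle\big)+\Ord(\alpha_s^2).
\label{missing}
\end{equation}
\emph{The mean violation of the relation for $F_4$ is the momentum fraction missing from the valence quarks.} Since gluons carry momentum, the relation fails in the valence channel of QCD. In the model of Ref.~\cite{B1}, $2\langle x\rangle$ tends to one when the cut-off is removed, in agreement with Eq.~(\ref{missing}). With the cut-off, Eqs.~(\ref{GCG}) coexist with $2\langle x\rangle\approx0.6$. These two properties cannot both belong to a QCD pion without sea quarks.

\subsection{The electromagnetic amplitude in QCD}

For photons, the sea could conceivably compensate the valence violation. It cannot do so over a range of $Q^2$. At leading order, Eq.~(\ref{mom}) with $n=2$ gives
\begin{equation}
\int_0^1\!dx\,x\,(F_4+2xF_1)=-\frac43\int_0^1\!dx\,xF_1+2\int_0^1\!dx\,x^2F_1+{\cal G}_2 .
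\label{n2}
\end{equation}
For a fixed number of flavours, each term on the right is a finite sum of powers of $\alpha_s(Q^2)$. The first integral tends to a positive constant, fixed by the asymptotic momentum fractions of the quarks. The second tends to zero. The operator in ${\cal G}_2$ is a conformal primary, so it does not mix with total derivatives at one loop~\cite{BKM}. Its singlet and non-singlet anomalous dimensions are positive~\cite{SV}, hence ${\cal G}_2\to0$ as well.

A finite sum of powers with a non-zero constant term has finitely many zeros. Whatever the pion wave function, the relation $F_4=-2xF_1$ can therefore hold at only finitely many values of $Q^2$ at this order. Moreover,
\begin{equation}
\lim_{Q^2\to\infty}\frac{\int_0^1dx\,xF_4}{\int_0^1dx\,xF_1}=-\frac43 ,
\end{equation}
whereas Eqs.~(\ref{GCG}) would give zero.

If all the ${\cal G}_n$ are neglected, the moments (\ref{mom}) are inverted by
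\begin{equation}
F_4(x)+2xF_1(x)=2x\int_x^1\frac{dy}{y^2}\,\big[F_1(y)-F_1(x)\big].
\end{equation}
Suppose that the right-hand side vanishes for all $x$. Dividing by $2x$ and differentiating gives $(1-x)F_1'(x)=0$. The relation for $F_4$ is thus compatible with the WW approximation only for a flat distribution, such as that of the Nambu-Jona-Lasinio model in the chiral limit~\cite{DRA}.

\subsection{A lower bound on the longitudinal cross section}

The violation is forced by Eq.~(\ref{missing}) and limited by Eq.~(\ref{pm}). Applying the latter to $j$ and to $j^\dagger$, we see that the twist-four coefficient $Q^2R$ cannot vanish identically for both, unless $2\langle x\rangle=1$.

For a pion without sea quarks, $F_i^{(+)}=F_i^{(-)}$, and both are proportional to the electromagnetic functions. With averages weighted by $F_1$, the Schwarz inequality gives
\begin{equation}
\big|1-2\langle x\rangle\big|\le Q\,\big\langle\sqrt{Rb^2}\big\rangle\le Q\sqrt{\langle R\rangle\langle b^2\rangle}.
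\end{equation}
Since $\int dx\,F_1\propto F_\pi(t)$, one has $\langle b^2\rangle=2r_\pi^2/3$, with $r_\pi$ the charge radius. Hence
\begin{equation}
Q^2\langle R\rangle\ge\frac{3\,\big(1-2\langle x\rangle\big)^2}{2\,r_\pi^2}.
\label{low}
\end{equation}
For $2\langle x\rangle=0.6$ and $r_\pi=0.66$~fm, the right-hand side is $0.02$~GeV$^2$.

With a sea, these integrals may diverge at small $x$, and one uses Eq.~(\ref{n2}) instead. Denoting by double brackets the averages weighted by the electromagnetic $xF_1$, the same steps give
\begin{equation}
Q^2\,\langle\!\langle R\rangle\!\rangle\,\langle\!\langle b^2\rangle\!\rangle\ge\Big(\frac43-2\langle\!\langle x\rangle\!\rangle-\frac{{\cal G}_2}{\int_0^1dx\,xF_1}\Big)^2 .
\label{low2}
\end{equation}
Equations (\ref{low}) and (\ref{low2}) are parton-model statements. Beyond order $\alpha_s^0$ one must return to Eq.~(\ref{main0}), where $R$ includes its twist-two radiative part.

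\subsection{The full amplitude}

Let $T_i$ be the full electromagnetic amplitudes, defined as in Eq.~(\ref{W}). Crossing makes $T_1$, $T_3$ and $T_4$ even, and $T_2$ odd, under $(x,\xi)\to(-x,-\xi)$. The relation $(\xi^2-1)T_4=2xT_1$ would equate an even function to an odd one. It is therefore impossible, in any theory, unless $T_1=0$.

The correct continuation follows from dispersion relations in $\omega$ at fixed $t$ and $\vartheta=\xi/x$. On the cut $\omega>1$, Eqs.~(\ref{GCG}) read
\begin{equation}
F_3=-\frac{2\vartheta F_1}{\omega^2-\vartheta^2},\qquad F_4=-\frac{2\omega F_1}{\omega^2-\vartheta^2}.
\end{equation}
Suppose that $F_1$ grows as a power of $\omega$ smaller than one, as in valence models, and that $T_1$, $\omega T_2$, $T_3$ and $T_4$ need at most one subtraction. We insert these expressions in the integrals $\int_1^\infty d\omega'\,2\omega'F_i/(\omega'^2-\omega^2)$ and take partial fractions. At leading power,
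\begin{align}
T_2&=2x\,\big[T_1(\omega)+h_2\big],\qquad
T_3=\frac{2x\xi}{\xi^2-1}\big[T_1(\omega)-T_1(\vartheta)\big]+h_3,\\
T_4&=\frac{2x}{\xi^2-1}\big[\hat T_1(\omega)-\xi\,\hat T_1(\vartheta)\big]+h_4,\qquad
\hat T_1(\omega)=\int_1^\infty\!d\omega'\,\frac{2\omega\,F_1}{\omega'^2-\omega^2},
\end{align}
where the $h_i$ do not depend on $\omega$. The relations for $F_2$ and $F_3$ survive up to subtractions. In the one for $F_4$, $T_1$ is replaced by the amplitude $\hat T_1$ of opposite signature, which has the same right-hand cut but a different real part.

\section{CONCLUSION}

The generalized Callan-Gross relations of Ref.~\cite{B1} express the absence of longitudinal amplitudes in the $s$ channel. Their exact form (\ref{exact}) holds in every theory with $\sigma_L=0$, and the $\gamma_5$ model in the chiral limit is such a theory. When $\sigma_L\ne0$, the twist-three functions obey the optimal bound (\ref{main}), which is valid at any $Q^2$.

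The relations are not a property of QCD. In the valence channel, the violation is given through order $\alpha_s$ by the missing momentum, Eq.~(\ref{missing}). For photons, at leading order, it can vanish only at isolated scales. In the parton model, the bound and the sum rule together give a lower limit on the twist-four longitudinal cross section in terms of the size of the pion.

The QCD results assume massless quarks and the high-energy behaviour stated after Eq.~(\ref{disp}). We have not computed the term of order $\alpha_s^2$ in Eq.~(\ref{SR}), which is proportional to the first coefficient of the $\beta$ function. It would also be useful to extend the bound to the nucleon, for which $R$ is measured.

\end{document}
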